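\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}
\def\d{\hbox{-}}
\DeclareMathOperator{\STAB}{STAB}

\title{Odd wheel t-minors in graphs of large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em t-minor} of a graph is obtained by deleting vertices, and by contracting all the edges at a vertex whose
neighbours are pairwise nonadjacent. Chudnovsky, Cook, Davies, Oum and Tan bounded the chromatic number of graphs
with no odd wheel t-minor and no short odd cycle, and left open what happens when triangles are allowed.
We show that the chromatic number is bounded in general. More strongly, every graph with bounded clique number and
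large enough chromatic number has a long odd wheel as a t-minor.
\end{abstract}

\section{Introduction}

Graphs are finite and simple throughout, and $\chi(G)$ and $\omega(G)$ stand for the chromatic number and the clique
number of $G$. Suppose that the neighbours of a vertex $v$ form a stable set. The {\em t-contraction} at $v$ replaces
$v$ and its neighbours by one new vertex, adjacent to every remaining vertex that had a neighbour among them.
A {\em t-minor} of $G$ is a graph that can be reached from $G$ by vertex deletions and t-contractions.
For $r\ge 3$, the {\em wheel with $r$ spokes} consists of a cycle of length $r$ and a further vertex adjacent to all
of it. The wheel is {\em odd} if $r$ is odd, so $K_4$ is the smallest odd wheel.

These notions come from polyhedral combinatorics. A graph is {\em t-perfect} if its stable set polytope is cut out
by the nonnegativity, edge and odd cycle inequalities~\cite{chvatal}. Taking t-minors preserves
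t-perfection~\cite{GS}, and odd wheels are not t-perfect. Shepherd~\cite{shepherd} asked whether t-perfect graphs
have bounded chromatic number, and Chudnovsky, Cook, Davies, Oum and Tan~\cite{CCDOT} showed that they do, by way of
the following result.

\begin{thm}\label{known}
Every graph with no odd cycle of length less than eleven and no odd wheel t-minor is $199049$-colourable.
\end{thm}

In a t-perfect graph the short odd cycles can be destroyed by deleting a few stable sets, but the proof of this uses
the polytope, and does not apply to other graphs without odd wheel t-minors. In the remarks after Theorem 3.1
of~\cite{CCDOT}, the authors report that they can extend \ref{known} to triangle-free graphs, with some constant,
and that they do not know how to handle triangles. Thus they leave the following open.

\begin{thm}\label{problem}
{\bf (Problem)} Is there a constant $c$ such that every graph with no odd wheel t-minor is $c$-colourable?
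\end{thm}

We show that the answer is yes. In fact it is enough to exclude the long odd wheels and bound the clique number.

\begin{thm}\label{main}
For all integers $k,\kappa\ge 0$ there exists $c$ such that every graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$
has an odd wheel with at least $k$ spokes as a t-minor.
\end{thm}

A graph with no odd wheel t-minor has clique number at most three, so \ref{problem} is settled by the case
$k=\kappa=3$. For larger $k$ a bound on $\omega(G)$ is needed, since all t-minors of complete graphs are complete.

The freedom to choose $k$ has a polyhedral consequence. Let $\STAB(G)$ be the convex hull of the incidence vectors of
the stable sets of $G$. For an integer $b\ge1$, let $P_b(G)$ be the set of nonnegative vectors $x$ that satisfy
$\sum_{v\in V(C)}x_v\le (|V(C)|-1)/2$ for every odd cycle $C$, and satisfy every inequality $a^Tx\le b'$ valid for
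$\STAB(G)$ in which $b'\le b$, and $b'$ and the entries of $a$ are nonnegative integers.

\begin{thm}\label{polytope}
For all integers $b,\kappa\ge1$ there exists $c$ such that every graph $G$ with $\STAB(G)=P_b(G)$ and
$\omega(G)\le\kappa$ is $c$-colourable.
\end{thm}

For $b=1$ these are the h-perfect graphs, which were treated in~\cite{CCDOT}. Taking $b=2$ already allows all the odd
antihole inequalities.

\section{Background}

A {\em hole} is an induced cycle with at least four vertices. Gy\'arf\'as~\cite{gyarfas} conjectured that bounded
clique number and large chromatic number force an odd hole, and even a long one. The first conjecture was proved by
Scott and Seymour~\cite{oddholes}, and the second by Chudnovsky, Scott, Seymour and Spirkl~\cite{longodd}:

\begin{thm}\label{longodd}
For all $k,\kappa\ge0$ there exists $c$ such that every graph $G$ with $\omega(G)\le\kappa$ and $\chi(G)>c$ has an
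odd hole of length at least $k$.
\end{thm}

An odd hole of a t-minor lifts to an odd hole of the original graph that is at least as long, so \ref{main}
strengthens \ref{longodd}. It does not give a new proof, because we use \ref{longodd} in section \ref{sec:cart}.

There are two obstacles in going from holes to wheels. First, some contraction is unavoidable: there are
triangle-free graphs of arbitrarily large chromatic number in which no vertex has three neighbours in a hole
\cite{davies,PT}. Second, as noted in~\cite{CCDOT}, there is no general reduction to the triangle-free case.
Carbonero, Hompe, Moore and Spirkl~\cite{CHMS} found $K_4$-free graphs of arbitrarily large chromatic number whose
triangle-free induced subgraphs are all $4$-colourable. Novakovi\'c and Weltge~\cite{NW} have refined the argument
of~\cite{CCDOT} to show that t-perfect graphs are $130$-colourable, but their proof too begins by removing the short
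odd cycles. Our constants are very large, and do not improve that bound.

Our starting point is the method of Scott and Seymour~\cite{oddholes}. They arrange the graph in levels, and examine
an edge inside one level. If its ends have different parents, one obtains two induced paths of different parity, and
one of them closes up to an odd hole. This leads to their ``parent rule'', that adjacent vertices in a level have
the same parents. They also observe that such a rule must fail on some edge of every maximum clique. We use the same
failure, but keep both paths, and call the pair a bead. Many beads in a cycle form a necklace, around which we can
adjust parities at will.

A necklace is essentially the ``arithmetic rope'' of~\cite{CCDOT}. Our construction of it follows that paper
and~\cite{longodd}; in particular \ref{square}, and the use of the set $B$ in \ref{bead}, are adapted from them.
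In~\cite{CCDOT} the rope becomes the cycle of the wheel, and the earlier levels are contracted to its centre. That
step can fail when the earlier levels contain triangles. What is new here is that we can then exchange the two
roles, contracting part of the necklace to the centre and running the cycle through the triangles. For this we need
beads with specially chosen parents (\ref{hook} and \ref{bead}), and a way to exploit the unwanted neighbours of these
parents (\ref{use}).

\section{Cartwheels}\label{sec:cart}

For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced on $X$, and $\chi(X)$ for its chromatic number; and
$X$ is {\em connected} if $G[X]$ is non-null and connected. Two sets are {\em anticomplete} if they are disjoint and
no edge joins them. A set $A$ {\em covers} a set $D$ if they are disjoint and each vertex of $D$ has a neighbour in
$A$. We often identify a subgraph with its vertex set. Distances and balls are measured in $G$ unless we say otherwise.

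As in~\cite{oddholes}, a {\em levelling} is a sequence $(L_0,\ldots,L_t)$ of disjoint vertex sets with $|L_0|=1$,
such that $L_{i-1}$ covers $L_i$ for $1\le i\le t$, and $L_i,L_j$ are anticomplete when $|i-j|\ge2$. If $V$ is
connected and $v\in V$, sorting $V$ by distance from $v$ in $G[V]$ gives a levelling. For every $Z\subseteq V$, one of
its levels $L_t$ satisfies $\chi(Z\cap L_t)\ge\chi(Z)/2$, since the even levels can share one set of colours and the
odd levels another.

A {\em hub} is a pair $(X,Y)$ of disjoint stable sets such that $Y\neq\emptyset$ and $X\cup Y$ is connected.
A {\em cartwheel of order $k$} consists of a hub $(X,Y)$ and an induced odd cycle $C$, the {\em rim}, such that
\begin{itemize}
\item $C$ is disjoint from $Y$ and anticomplete to $X$; and
\item $C$ contains $k$ edge-disjoint paths of odd length, each with both ends having neighbours in $Y$.
\end{itemize}
There may be any number of further edges between $Y$ and $C$. The next observation is implicit in~\cite{CCDOT}.

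\begin{thm}\label{contract}
If $k\ge3$ and $G$ has a cartwheel of order $k$, then $G$ has an odd wheel with at least $k$ spokes as a t-minor.
\end{thm}
\Proof Delete all vertices outside the cartwheel. The neighbours of a vertex in $X$ now lie in $Y$, so we may
t-contract at it and place the new vertex in $Y$. This gives a smaller cartwheel with the same rim, and so we may
assume that $X=\emptyset$ and $Y=\{y\}$.

The neighbours of $y$ divide $C$ into paths, which we call sectors, and at least $k$ sectors have odd length. If a
vertex of $C$ is nonadjacent to $y$, then $C$ has length at least five, and we may t-contract at that vertex. Either a
sector of length two disappears, or a longer sector loses two edges. Thus the cycle stays odd, and the number of odd
sectors is unchanged. Repeating this produces the required wheel.~\bbox

Excluding cartwheels bounds the chromatic number locally.

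\begin{thm}\label{balls}
For all $k,\kappa\ge0$ there exists $\tau$ such that if $\omega(G)\le\kappa$ and $G$ has no cartwheel of order $k$,
then every ball of radius six in $G$ has chromatic number at most $\tau$.
\end{thm}
\Proof Let $c\ge1$ satisfy \ref{longodd}. Given a hub $(X,Y)$, consider the vertices outside it that have a neighbour
in $Y$ and none in $X$. An odd hole of length at least $k$ among them would be the rim of a cartwheel of order $k$, so
this set is $c$-colourable.

Fix a vertex $v$, and let $L_i$ be the set of vertices at distance $i$ from $v$. We show by induction that $L_i$ is
the union of at most $c^i$ sets, each of which is the last term of a levelling $(S_0,\ldots,S_i)$ in which every
$S_j$ is a stable subset of $L_j$. Given such a levelling, put $Y=S_i\cup S_{i-2}\cup\cdots$ and
$X=S_{i-1}\cup S_{i-3}\cup\cdots$. Then $(X,Y)$ is a hub and $L_{i+1}$ is anticomplete to $X$. So the vertices of
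$L_{i+1}$ with a neighbour in $S_i$ can be divided into $c$ stable sets, and each of these extends the levelling.
This completes the induction. Hence $\chi(L_i)\le c^i$, and we may take $\tau=2c^6$.~\bbox

\section{Using a necklace}

We need two Ramsey-type lemmas. A {\em comb} consists of an induced path $S$, the {\em spine}, and pairwise
anticomplete induced paths $N_1,\ldots,N_h$, the {\em teeth}, disjoint from $S$, such that
\begin{itemize}
\item one end $u_i$ of $N_i$ is adjacent to both ends of an edge $e_i$ of $S$, for $1\le i\le h$;
\item there are no other edges between the teeth and the spine; and
\item $e_1,\ldots,e_h$ are pairwise vertex-disjoint.
\end{itemize}
The other end of $N_i$ is its {\em tip}. The first lemma is a simple form of the ``connectifier'' theorem of
Abrishami, Alecu, Chudnovsky, Hajebi and Spirkl~\cite{AACHS}, and we include a proof.

\begin{thm}\label{comb}
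For all $h,\kappa\ge1$ there exists $m$ with the following property. If $G$ is connected, $\omega(G)\le\kappa$, and
$Z$ is a set of at least $m$ vertices of degree one, then $G$ has either an induced tree containing at least $h$
vertices of $Z$, or a comb with $h$ teeth whose tips are in $Z$.
\end{thm}
\Proof Choose $\Delta\ge2$ such that every graph with $\Delta$ vertices has a clique of size $\kappa+1$ or a stable
set of size $h$, and let $m=\Delta^{6h}+2$. We may assume that no proper connected induced subgraph of $G$ includes
$Z$. Then for each $u\notin Z$, the graph $G\setminus u$ is disconnected and each of its components meets $Z$.

\claim{1}{Let $S$ be connected, and let $N$ be a stable set covered by $S$. Then there are pairwise anticomplete
induced paths $N_u\;(u\in N)$, where $N_u$ runs from $u$ to a vertex of $Z$, and $N_u\setminus u$ is anticomplete
to $S$.}
If $u\in Z$, let $N_u$ consist of $u$ alone, and put $K_u=\emptyset$. Otherwise let $K_u$ be a component of
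$G\setminus u$ not containing $S$, and choose $N_u$ with $N_u\setminus u\subseteq K_u$. Let $u,u'\in N$ be distinct.
Since $u$ has a neighbour in $S$, it is not in $K_{u'}$. Hence $S\cup\{u'\}\cup K_{u'}$ is a connected set avoiding
$u$, and so it is anticomplete to $K_u$. Thus (1) holds.

\medskip

If some vertex $s$ has degree at least $\Delta$, then (1), applied to $\{s\}$ and $h$ pairwise nonadjacent neighbours
of $s$, gives the tree. So assume that all degrees are less than $\Delta$, and take a breadth-first spanning tree. It
has more than $\Delta^{6h}$ leaves besides its root. Consequently some path $S=s_0\d s_1\d\cdots\d s_\ell$ from the
root to a leaf has at least $6h$ vertices with more than one child. Choose $2h$ of these vertices $s_i$, with indices
differing pairwise by at least three, and for each choose a child outside $S$. These children form a stable set, so we
can apply (1) to them and $S$.

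The path $S$ is a shortest path, so the child $u$ of $s_i$ has no neighbours in $S$ except $s_i$ and possibly
$s_{i+1},s_{i+2}$. If $h$ of the children have neighbour set exactly $\{s_i,s_{i+1}\}$ in $S$, we obtain the comb.
Otherwise keep $h$ children that do not. Whenever one of them, $u$, is adjacent to $s_{i+2}$, replace $s_{i+1}$ by $u$
in $S$. The resulting path and the $h$ paths $N_u$ form an induced tree.~\bbox

\begin{thm}\label{window}
For all $f\ge1$ and $m\ge2$ there exists $n$ with the following property. Let $J$ be a set of at least $n$ integers,
and for each $j\in J$ let $E_j$ be a set of at most $f$ integers with $j\in E_j$. Then there are an interval $I$ and a
set $J'\subseteq J\cap I$ of size $m$, such that $\max(E_i\cap I)<\min(E_j\cap I)$ for all $i<j$ in $J'$.
\end{thm}
\Proof We use induction on $f$; for $f=1$ take $n=m$. Suppose that $n'$ works for $f-1$, and let $n=(2n'+1)m$. If $m$
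of the intervals $[\min E_j,\max E_j]$ are pairwise disjoint, we are done. If not, then some $m-1$ integers meet all
these intervals, and so some integer $p$ lies in $2n'+1$ of them. By symmetry we may assume that $j>p$ for $n'$ of
the corresponding indices $j$. For each such $j$, the set $E_j\cap(p,\infty)$ contains $j$ and has at most $f-1$
members. Apply the inductive hypothesis to these sets, and intersect the resulting interval with $(p,\infty)$.~\bbox

A {\em bead} from $v$ to $w$ is a pair of induced paths from $v$ to $w$, its {\em sides}, whose lengths have different
parity. The sides may share vertices, and there may be edges between them. The ends $v,w$ of a bead are necessarily
nonadjacent. A {\em necklace} consists of beads $Q_1,\ldots,Q_n$, where $Q_i$ is from $v_{i-1}$ to $v_i$, and a path
of length at least two from $v_n$ to $v_0$, the {\em clasp}. We require that for every choice of one side from each
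bead, the chosen sides and the clasp, concatenated in order, form a hole. In particular non-consecutive beads are
anticomplete, and so are $Q_i\setminus v_i$ and $Q_{i+1}\setminus v_i$.

\begin{thm}\label{hubneck}
Let $k\ge3$ be odd. Suppose that $G$ contains a necklace, and a hub $(X,Y)$ disjoint from it, such that $X$ is
anticomplete to the necklace, and at least $2k$ beads contain neighbours of vertices in $Y$. Then $G$ has a cartwheel
of order $k$.
\end{thm}
\Proof Take $2k$ such beads, in order. In the first, third, fifth, and so on, choose a vertex with a neighbour in $Y$,
and a side containing it. Choose sides arbitrarily in the beads that are not among the $2k$. The $k$ chosen vertices
divide the necklace into $k$ arcs, each containing one bead whose side is still undecided. Choose these sides to give
every arc odd length. Since $k$ is odd, the resulting hole is odd, and it is the required rim.~\bbox

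A vertex $x$ outside a bead from $v$ to $w$ {\em hooks} the bead if its sides can be named $P,P'$, where $P$ ends with
$p\d w$ and $P'$ ends with $q\d u\d w$, so that
\begin{itemize}
\item $u$ is anticomplete to $P\setminus w$;
\item $x$ is adjacent to $u$; and
\item if $x$ is adjacent to both $p$ and $w$, then it is adjacent to $q$.
\end{itemize}
A hook may have many other neighbours in the necklace, and may form triangles with it. Nevertheless we can always
build it into a tree.

\begin{thm}\label{hook}
Let $Q_a,\ldots,Q_b$ be consecutive beads of a necklace, and let $x$ be a vertex outside the necklace that hooks one
of them. Then $Q_a\cup\cdots\cup Q_b\cup\{x\}$ includes an induced tree containing $v_{a-1}$, $v_b$ and $x$.
\end{thm}
\Proof Use the notation above for the hooked bead. Fix sides of the other beads, and let $R,R'$ be the induced paths
from $v_{a-1}$ to $v_b$ obtained by adding $P,P'$ respectively.

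Let $W$ be one of $R,R'$. If $x$ has just one neighbour in $W$, then $W\cup\{x\}$ is the tree. If its first and last
neighbours in $W$ are distinct and nonadjacent, we replace the part of $W$ between them by $x$. So we may assume that
in each of $R,R'$, the vertex $x$ has either no neighbour, or exactly two neighbours, which are adjacent. In
particular its neighbour set in $R'$ is $\{u,w\}$ or $\{q,u\}$.

In the first case $x$ is nonadjacent to $q$, and therefore to $p$. It also has no neighbour after $w$. So $w$ is a
neighbour of $x$ in $R$ that is adjacent to no other, a contradiction.

In the second case $x$ is nonadjacent to $w$ and to all later vertices. If $x$ has no neighbour in $R$, then
$R\cup\{u,x\}$ is the tree. Otherwise it has two neighbours in $R$, both before $w$, and the first of them, $y$, is
not $p$. Follow $R$ to $y$, continue along $y\d x\d u\d w$, and follow $R$ to its end. This is an induced path
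through $x$.~\bbox

The main result of this section says that a long hooked necklace yields a cartwheel.

\begin{thm}\label{use}
For all odd $k\ge3$ and all $\kappa\ge1$ there exists $n$ with the following property. Let $\omega(G)\le\kappa$, and
let $(L_0,\ldots,L_t)$ be a levelling in $G$ with $t\ge3$. Suppose that $G[L_t]$ contains a necklace with $n$ beads,
and that there are $n$ vertices in $L_{t-1}$, pairwise at distance at least three, such that the $i$th vertex hooks
the $i$th bead for each $i$. Then $G$ has a cartwheel of order $k$.
\end{thm}
\Proof Put $h=(k+1)^2+1$, so that $h\ge4k$, and put $g=3k(8k+4)+2$. Let $m\ge2g$ satisfy \ref{comb}, and let $n$
satisfy \ref{window} with $f,m$ replaced by $2k-1,4m+1$. Suppose that $G$ has no cartwheel of order $k$.

Call the given vertices of $L_{t-1}$ {\em terminals}. They are pairwise nonadjacent, and no vertex is adjacent to two
of them. By \ref{hubneck}, applied to hubs with one vertex, each terminal has neighbours in at most $2k-1$ beads.
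Apply \ref{window} to the sets of indices of these beads. We obtain a run of consecutive beads, the {\em window}, and
$4m+1$ terminals hooking beads of the window, whose neighbours in the window lie in disjoint runs of beads. Fix a side
of each bead outside the window, and let $O$ be the path formed by these sides and the clasp.

Discard the first, third, fifth, \ldots\ of the $4m+1$ terminals. From the remaining $2m$, keep $m$ such that either
all or none of them have a neighbour in $O$. From now on only these are called terminals; let them be
$x_1,\ldots,x_m$, in order. The window splits into consecutive runs of beads
$$F_0,\,S_1,\,F_1,\,S_2,\,\ldots,\,S_m,\,F_m,$$
where $S_j$ contains the bead hooked by $x_j$, and $x_j$ has no neighbour in any bead of the window outside $S_j$.
Each $F_j$ is nonempty, since it contains the bead of a discarded terminal. For $a\le b$, write $S[a,b]$ for the
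union of $S_a,F_a,\ldots,F_{b-1},S_b$. Then $O$ is anticomplete to $S[1,m]$, and $S[a,b]$ is anticomplete to
$S[a',b']$ whenever $b<a'$. For each $j$, choose sides of the beads in $S_j$ forming a path $P_j$ that contains a
neighbour of $x_j$.

For each $j$ choose $y_j\in L_{t-2}$ adjacent to $x_j$, and let
$U=L_0\cup\cdots\cup L_{t-3}\cup\{y_1,\ldots,y_m\}$. This set is connected and anticomplete to the necklace, and $y_j$
is the only neighbour of $x_j$ in it. For distinct $a,b$, let $U_{ab}$ be an induced path between $x_a$ and $x_b$ with
interior in $L_0\cup\cdots\cup L_{t-3}\cup\{y_a,y_b\}$. No other terminal has a neighbour in $U_{ab}$.

\claim{1}{Let $J\subseteq\{1,\ldots,m\}$ be nonempty. There is an induced tree consisting of the terminals
$x_j\;(j\in J)$ and some vertices of $S[\min J,\max J]$. Moreover, we can prescribe which class of its bipartition
contains each of these terminals.}
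For $\min J\le j\le\max J$, take the tree given by \ref{hook} for $S_j$ and $x_j$ if $j\in J$, and the path $P_j$
otherwise. Join them up by choosing sides of the beads in the runs $F_j$ between them. The union is an induced tree.
Changing the side of one bead in $F_j$ changes the parity of the paths that cross $F_j$, and of no others. So (1)
holds.

\claim{2}{Every terminal has a neighbour in $O$.}
Otherwise no terminal has a neighbour in $O$. Apply \ref{comb} to $G[U\cup\{x_1,\ldots,x_m\}]$, in which the terminals
have degree one. Suppose that it gives an induced tree containing at least $4k$ terminals. They are leaves, and at
least $2k$ of them lie in one class $Y$ of the bipartition. Deleting the terminals of the other class leaves a hub
$(X,Y)$ with $X\subseteq U$, and this contradicts \ref{hubneck}.

So there is a comb with $h$ teeth whose tips are terminals. Let $S$ be its spine. For the tooth with tip $x_j$, write
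$N_j$ for the tooth, $u_j$ for its other end, and $e_j$ for the corresponding edge of $S$. By the Erd\H{o}s--Szekeres
theorem~\cite{ES}, there are $k+2$ teeth whose edges $e_j$ occur along $S$ in the order of their indices, or the
reverse. Let $a$ and $b$ be the smallest and largest of these indices, and let $J$ be the set of the other $k$.

Form a cycle $C$ as follows. Go from $x_a$ along $N_a$ to $u_a$, along the part of $S$ between $e_a$ and $e_b$, and
along $N_b$ to $x_b$. Step to the last neighbour of $x_b$ in $P_b$, and continue forwards around the necklace, through
$F_m$, $O$ and $F_0$, to the first neighbour of $x_a$ in $P_a$. Then return to $x_a$. Since $x_a,x_b$ have no
neighbours in $O$, this cycle is induced, and we can make it odd by the choice of a side in $F_0$.

Take a tree for $J$ as in (1), and add the teeth $N_j\;(j\in J)$. The result is an induced tree, and by (1) we may
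arrange that its bipartition $(X,Y)$ has $u_j\in Y$ for all $j\in J$. The only edges between this tree and $C$ join
$u_j$ to the ends of $e_j$, for $j\in J$. These $k$ edges $e_j$ are odd paths of $C$, so we have a cartwheel of order
$k$. This contradiction establishes (2).

\medskip

Group $x_1,\ldots,x_{2g}$ into $g$ pairs $\{x_{2i-1},x_{2i}\}$. By (2) there is a minimal subpath $R$ of $O$ such that
each pair has a member with a neighbour in $R$. Its ends $r,r'$ are distinct. By minimality, there is a pair
$\{x_a,x_{a'}\}$ such that $x_ar$ is the only edge between this pair and $R$. Similarly there is a different pair,
with a member $x_b$ whose only neighbour in $R$ is $r'$.

These two pairs divide the other $g-2$ into at most three blocks of consecutive pairs, and one block has at least
$k(8k+4)$ pairs. From each pair in that block choose a terminal with a neighbour in $R$, and let $J$ be the set of
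their indices. Thus none of $a,a',b$ lies between $\min J$ and $\max J$. Call a vertex of $R$ {\em marked} if it is
adjacent to some $x_j$ with $j\in J$, and call a subpath of $R$ between two consecutive marked vertices a {\em gap}.

\claim{3}{Fewer than $k$ gaps have odd length.}
Since $|a-a'|=1$, there is an induced path $W$ between $x_a$ and $x_{a'}$ whose interior runs along part of $P_a$,
through the run of beads between $S_a$ and $S_{a'}$, and along part of $P_{a'}$. We can choose its parity. The paths
$R$, $W$ and $U_{a'b}$, with the edges $rx_a$ and $r'x_b$, form an induced cycle $C$; choose $W$ so that $C$ is odd.
By (1) there is a tree for $J$ whose bipartition $(X,Y)$ has all its terminals in $Y$. It is disjoint from $C$, and
$X\subseteq S[\min J,\max J]$ is anticomplete to $C$. So $k$ odd gaps would give a cartwheel of order $k$, and (3)
follows.

\medskip

By (3), the marked vertices can be covered by at most $k$ subpaths of $R$, in each of which all marked vertices are
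at even distance from one another. For one such subpath $R'$, the set $J'$ of all $j\in J$ such that $x_j$ has a
neighbour in $R'$ has size at least $8k+4$. The graph induced on $R'\cup\{x_j:j\in J'\}$ is bipartite, with all its
terminals in the same class.

Let $E$ consist of the two smallest and the two largest members of $J'$. For each $j\in J'\setminus E$, let $R_j$ be
a shortest subpath of $R'$ that contains a neighbour of $x_j$ and a neighbour of some $x_e$ with $e\in E$. Then
exactly one of the four terminals $x_e\;(e\in E)$ has a neighbour in $R_j$. So we can choose $e\in E$, and
$J''\subseteq J'\setminus E$ of size $2k$, such that this terminal is $x_e$ for all $j\in J''$. The union of $\{x_e\}$
and the sets $R_j\cup\{x_j\}\;(j\in J'')$ is connected and bipartite. Hence it is a hub $(X,Y)$ with all its terminals
in $Y$, and $X$ is a subset of the union of the paths $R_j$.

Choose $c,d\in E\setminus\{e\}$, with $c$ one of the two smallest members and $d$ one of the two largest. The beads of
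$F_c,S_{c+1},\ldots,S_{d-1},F_{d-1}$ are the beads of a new necklace. Its clasp follows $P_d$ to the first neighbour
of $x_d$, runs along $U_{cd}$ from $x_d$ to $x_c$, and then follows $P_c$ onwards from the last neighbour of $x_c$.
The hub is disjoint from this necklace. Also $X$ is anticomplete to it, because $x_c,x_d$ have no neighbours in the
paths $R_j\;(j\in J'')$. The terminals $x_j\;(j\in J'')$ hook $2k$ different beads of it, contrary to \ref{hubneck}.
The proof of \ref{use} is complete.~\bbox

\section{Obtaining the necklace}

Let us call $G$ {\em $(\kappa,\tau)$-tame} if $\omega(G)\le\kappa$, every induced subgraph with clique number less
than $\kappa$ is $\tau$-colourable, and every ball of radius six is $\tau$-colourable. In particular, every set of
vertices with a common neighbour is then $\tau$-colourable.

Let $\Pi$ be a linearly ordered set that covers $Z$, and for $z\in Z$ let $p_z$ be the first neighbour of $z$ in
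$\Pi$. We say that $z$ is {\em later} than $z'$ if $p_z$ comes strictly after $p_{z'}$. Following~\cite{longodd}, an
edge $uw$ of $G[Z]$ is {\em square} if $p_u$ is nonadjacent to $w$ and $p_w$ is nonadjacent to $u$. So a square edge
is one at which the parent rule of~\cite{oddholes} fails in both directions. We need a square edge from which a path
can continue into a set of large chromatic number.

\begin{thm}\label{square}
Let $G$ be $(\kappa,\tau)$-tame, let $c\ge0$, and let $\Pi,Z$ be as above, with $\chi(Z)>c+\tau^2+2\tau$. Then there
are a square edge $uw$ and a connected set $D'\subseteq Z$ with $\chi(D')>c$, such that every vertex of $D'$ is later
than both $u$ and $w$, and $w$ has a neighbour in $D'$ while $u$ does not.
\end{thm}
\Proof Call $z\in Z$ {\em active} if it has a neighbour in some connected subset of $Z$ that has chromatic number
more than $c+\tau$ and consists of vertices later than $z$. Let $Y$ be the set of active vertices.

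\claim{1}{$\chi(Y)>\tau^2$.}
It suffices to show that each component $K$ of $G[Z\setminus Y]$ has $\chi(K)\le c+2\tau$. Suppose not, and let $K_0$
be the set of vertices $z\in K$ for which $p_z$ is as early as possible. Then $\chi(K_0)\le\tau$, so some component of
$K\setminus K_0$ has chromatic number more than $c+\tau$. A vertex of $K_0$ has a neighbour in this component, and is
therefore active, a contradiction. So (1) holds.

\medskip

Let $H$ be the graph on $Y$ formed by the square edges.

\claim{2}{$\chi(H)>\tau$.}
Let $K\subseteq Y$ be a nonempty clique of $G$ with no square edge, and choose $w\in K$ with $p_w$ as late as
possible. Let $u\in K\setminus\{w\}$. Either $p_u=p_w$; or $p_u$ comes before $p_w$, and so is nonadjacent to $w$. In
both cases $p_w$ is adjacent to $u$, in the second because $uw$ is not square. Thus $K\cup\{p_w\}$ is a clique, and
$|K|<\kappa$. It follows that every stable set of $H$ induces a $\tau$-colourable subgraph of $G$. So
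$\chi(Y)\le\tau\chi(H)$, and (2) follows from (1).

\medskip

Let $Y'$ be the vertex set of a component of $H$ with chromatic number more than $\tau$. No vertex of $G$ is adjacent
to all of $Y'$. Choose $y\in Y'$ with $p_y$ as late as possible, and let $X_0$ be a set showing that $y$ is active.
All vertices of $X_0$ are later than all vertices of $Y'$. Deleting the neighbours of $y$ from $X_0$ leaves a
component $X_1$ with $\chi(X_1)>c$, and some neighbour $a\in X_0$ of $y$ has a neighbour in $X_1$.

If some vertex of $Y'$ has a neighbour in $X_1$, put $D'=X_1$, and otherwise put $D'=X_1\cup\{a\}$. In both cases
some but not all vertices of $Y'$ have a neighbour in $D'$. Since $H[Y']$ is connected, one of its edges has exactly
one end with a neighbour in $D'$, and this is the edge we need.~\bbox

Next we make one hooked bead. The set $A$ below supplies the hook, and the set $B$ will later supply the clasp. To
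keep the vertices of $B$ from having neighbours all along the bead, we let the bead use them as shortcuts.

\begin{thm}\label{bead}
Let $G$ be $(\kappa,\tau)$-tame and $c\ge0$. Let $A,B,D$ be pairwise disjoint sets, such that $A$ covers $D$, and $D$
is connected with $\chi(D)>\tau+8(c+\tau^2+2\tau)$. Let $v\notin A\cup D$ have a neighbour in $D$. Then there are a
bead $Q$ from $v$ to some $w\in D$, and a connected set $D'\subseteq D$ with $\chi(D')>c$, such that:
\begin{itemize}
\item[(a)] every vertex of $D'\cup\{w\}$ is at distance at least seven from $v$;
\item[(b)] $D'$ is disjoint from $Q$, and $w$ is the unique vertex of $Q$ with a neighbour in $D'$;
\item[(c)] each vertex of $Q$ outside $D\cup\{v\}$ belongs to $B$, is at distance at most two from $w$, and has a
neighbour in $D$ that is at distance at least seven from $v$;
\item[(d)] if a vertex of $B$ has a neighbour in $D'$, then all its neighbours in $Q$ are at distance at most three
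from $w$; and
\item[(e)] some vertex of $A$ hooks $Q$.
\end{itemize}
\end{thm}
\Proof Let $M_i$ be the set of vertices at distance $i$ from $v$ in $G[D\cup\{v\}]$. The vertices of $D$ at distance at
least seven from $v$ in $G$ form a set with chromatic number at least $\chi(D)-\tau$. So for some $t\ge7$, the set
$Z_0$ of such vertices in $M_t$ has $\chi(Z_0)>4(c+\tau^2+2\tau)$.

Let $\Pi$ be the set of vertices in $M_{t-1}\cup(B\setminus\{v\})$ that have a neighbour in $M_0\cup\cdots\cup M_{t-2}$.
The {\em height} of $p\in\Pi$ is the least $i$ such that $p$ has a neighbour in $M_i$. If $p$ has height $i$, there is
an induced path $T_p$ from $v$ to $p$ of length $i+1$, consisting of $p$ and one vertex from each of $M_0,\ldots,M_i$.
The set $T_p\setminus p$ is anticomplete to $M_t$. Order $\Pi$ so that heights are nondecreasing. Since
$M_{t-1}\subseteq\Pi$, the set $\Pi$ covers $Z_0$; define $p_z$ for $z\in Z_0$ as before.

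Sort the vertices $z\in Z_0$ into four classes, according to the parity of the height of $p_z$, and to whether $z$ and
$p_z$ have a common neighbour in $A$. Some class $Z$ has $\chi(Z)>c+\tau^2+2\tau$. Apply \ref{square} to $Z$, obtaining
$u,w$ and $D'$, and write $p=p_w$ and $q=p_u$. Let $P$ be $T_p$ followed by $w$, and let $P'$ be $T_q$ followed by $u$
and $w$. Both paths are induced, because $uw$ is square. The heights of $p$ and $q$ have the same parity, so $P$ and
$P'$ are the sides of a bead $Q$.

Statement (a) holds because $Z\subseteq Z_0$. The vertices of $D'$ are later than $u$ and $w$, and so are nonadjacent
to $p$ and $q$; this gives (b). The only possible vertices of $Q$ outside $D\cup\{v\}$ are $p$ and $q$, which gives (c).

For (d), let $b\in B$ have a neighbour in $D'$. Then $b\neq v$. If $b\notin\Pi$, it has no neighbour in
$M_0\cup\cdots\cup M_{t-2}$. If $b\in\Pi$, it comes after $p$ and $q$, and so its height is at least as large as
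theirs. In either case $b$ has no neighbour in $T_p$ or $T_q$ except possibly among their last two vertices, and (d)
follows.

For (e), note that $u$ is anticomplete to $P\setminus w$, since it is nonadjacent to $p$. If $u$ and $q$ have a common
neighbour in $A$, that vertex hooks $Q$. If not, then $w$ and $p$ have no common neighbour in $A$ either, because $u$
and $w$ are in the same class. In that case every neighbour of $u$ in $A$ hooks $Q$.~\bbox

\begin{thm}\label{get}
For all $\kappa,\tau,n\ge1$ there exists $c$ such that every $(\kappa,\tau)$-tame graph $G$ with $\chi(G)>c$ has a
levelling $(L_0,\ldots,L_t)$ with $t\ge3$, a necklace in $G[L_t]$ with beads $Q_1,\ldots,Q_n$, and vertices
$x_1,\ldots,x_n\in L_{t-1}$, pairwise at distance at least three, such that $x_i$ hooks $Q_i$ for each $i$.
\end{thm}
\Proof Define $c_n=\tau$ and $c_{i-1}=\tau+8(c_i+\tau^2+2\tau)$ for $i=n,\ldots,1$, and let $c=4c_0$. There is a
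levelling $(L_0,\ldots,L_t)$ in $G$ with $\chi(L_t)>2c_0$, and a levelling $(K_0,\ldots,K_s)$ in $G[L_t]$ with
$\chi(K_s)>c_0$. Both $s$ and $t$ are at least seven, since $c_0\ge\tau$. Put $A=L_{t-1}$ and $B=K_{s-1}$. Let $D_0$ be
the vertex set of a component of $G[K_s]$ with $\chi(D_0)>c_0$, and let $v_0\in B$ have a neighbour in $D_0$.

For $i=1,\ldots,n$ in turn, apply \ref{bead} to $A,B,D_{i-1}$ and $v_{i-1}$. We obtain a bead $Q_i$ from $v_{i-1}$ to a
vertex $v_i$, a connected set $D_i\subseteq D_{i-1}$ with $\chi(D_i)>c_i$, and a vertex $x_i\in A$ that hooks $Q_i$. By
(a), every vertex of $D_i\cup\{v_i\}$ is at distance at least seven from each of $v_0,\ldots,v_{i-1}$. Since $x_i$ is
within distance two of $v_i$, the vertices $x_1,\ldots,x_n$ are pairwise at distance at least three.

\claim{1}{Let $1\le i\le n$, and let $b\in B$ have a neighbour $z\in D_i$ at distance at least seven from $v_i$. Then
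$b$ is anticomplete to $Q_1\cup\cdots\cup Q_i$.}
Let $1\le j\le i$. Then $z\in D_j$, and $z$ is at distance at least seven from $v_j$. So every neighbour of $b$ is at
distance at least five from $v_j$, and by (d) none of them lies in $Q_j$. Hence $b\notin Q_j$ as well, and (1) holds.

\claim{2}{For $1\le i\le n$, every choice of sides of $Q_1,\ldots,Q_i$ gives an induced path from $v_0$ to $v_i$. It is
disjoint from $D_i$, and $v_i$ is its only vertex with a neighbour in $D_i$.}
For $i=1$ this is (b). Let $i>1$, and let $W$ be such a path for $i-1$. By (c) and (1), each vertex of
$Q_i\setminus v_{i-1}$ either lies in $D_{i-1}$ or is anticomplete to $W$. So each side of $Q_i$ extends $W$ to an
induced path. The remaining assertions follow from (b) and the inclusion $D_i\subseteq D_{i-1}$. Thus (2) holds by
induction.

\medskip

It remains to find the clasp. Since $\chi(D_n)>\tau$, some $z\in D_n$ is at distance at least seven from $v_n$, and
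hence from each of $v_0,\ldots,v_n$. Let $b\in B$ be adjacent to $z$. By (1), $b$ is anticomplete to all the beads.
Let $R_1$ be an induced path from $v_n$ to $b$ with interior in $D_n$. Choose $g,g_0\in K_{s-2}$ adjacent to $b,v_0$
respectively, and let $R_2$ be an induced path from $b$ to $v_0$ with interior in
$K_0\cup\cdots\cup K_{s-3}\cup\{g,g_0\}$.

The interior of $R_2$ is anticomplete to $K_s$, and only $g$ and $g_0$ can have neighbours in $B$. By (c), every
vertex of a bead that is not in $K_s\cup\{v_0\}$ lies in $B$, within distance two of one of $v_1,\ldots,v_n$. Both $g$
and $g_0$ are at distance at least five from each of $v_1,\ldots,v_n$. So no vertex of a bead, other than $v_0$, has a
neighbour in the interior of $R_2$. With (2), this shows that $Q_1,\ldots,Q_n$ and $R_1\cup R_2$ form a necklace. It
lies in $G[L_t]$, as required.~\bbox

We can now deduce the main theorem.

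\medskip

\noindent{\bf Proof of \ref{main}.}\ \ We may assume that $k$ is odd and at least three. By \ref{contract}, it is enough
to bound the chromatic number of graphs $G$ with $\omega(G)\le\kappa$ that have no cartwheel of order $k$. We use
induction on $\kappa$, the case $\kappa\le1$ being trivial. By the inductive hypothesis and \ref{balls}, there exists
$\tau$ such that every such $G$ is $(\kappa,\tau)$-tame. Let $n$ satisfy \ref{use}, and let $c$ satisfy \ref{get}. If
$\chi(G)>c$, then \ref{get} and \ref{use} give a cartwheel of order $k$. Hence $\chi(G)\le c$.~\bbox

\section{Stable set polytopes}

Finally we derive \ref{polytope}. The first step extends the argument of Gerards and Shepherd~\cite{GS} for t-perfect
graphs.

\medskip

\noindent{\bf Proof of \ref{polytope}.}\ \ Call $G$ {\em good} if $\STAB(G)=P_b(G)$. Since $\STAB(G)\subseteq P_b(G)$
always, only the reverse inclusion is in question.

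\claim{1}{Every t-minor of a good graph is good.}
For vertex deletion, extend a vector by a zero. Now let $G$ be good, and let $G'$ be obtained by t-contraction at a
vertex $v$ whose neighbour set $N$ is nonempty. Let $z$ be the new vertex. Define an injective affine map $\phi$ by
setting $\phi(x)_u=x_z$ for $u\in N$, and $\phi(x)_v=1-x_z$, and leaving the other coordinates unchanged. It maps the
stable sets of $G'$ onto those stable sets of $G$ that either contain $v$ or include $N$.

Let $x\in P_b(G')$. We check that $\phi(x)\in P_b(G)$. It is nonnegative, since $x_z\le1$. Let $a^Ty\le b'$ be one of
the inequalities with $b'\le b$ that define $P_b(G)$. Substituting $y=\phi(x)$ gives an integral inequality that is
valid for $\STAB(G')$ and has right side $b'-a_v\le b$. Only the coefficient of $x_z$ can be negative, and if so, the
inequality stays valid when we raise it to zero. Hence $x$ satisfies it.

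Next let $C$ be an odd cycle of $G$. If $v\notin C$, then $C$ maps to a closed walk of $G'$ of the same length. If
$v\in C$, then $v$ and one of its neighbours in $C$ together have weight one under $\phi(x)$, and the other vertices map
to a closed walk that is shorter by two. A closed walk of odd length $\ell$ has total $x$-weight at most $(\ell-1)/2$,
by the odd cycle and edge inequalities. So $\phi(x)$ satisfies the inequality for $C$.

Thus $\phi(x)\in P_b(G)=\STAB(G)$. Since $\phi(x)_u+\phi(x)_v=1$ for all $u\in N$, it is a convex combination of stable
sets that contain $v$ or include $N$. Therefore $x\in\STAB(G')$, and (1) holds.

\medskip

Consider the wheel with cycle $C$ of length $2s+1$ and centre $y$, where $s>b$. The inequality
$sx_y+\sum_{v\in V(C)}x_v\le s$ is valid for its stable set polytope. It is tight for $\{y\}$ and for the $2s+1$
maximum stable sets of $C$, whose incidence vectors are linearly independent. So it defines a facet, and every linear
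description of the polytope contains a positive multiple of it. No such multiple is an odd cycle inequality, and every
integral multiple has right side at least $s$. Hence this wheel is not good. By (1), a good graph has no odd wheel
t-minor with at least $2b+3$ spokes, and the result follows from \ref{main}.~\bbox

The proof of \ref{main} gives no upper bound on the number of spokes, because the hub may have many neighbours in the
rim besides those we chose. We do not know whether excluding a single odd wheel as a t-minor is enough to bound the
chromatic number in terms of the clique number, even when that wheel is $K_4$.

\end{document}
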